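\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Gromov width for $U(p,q)$]{The Gromov width of singular and non-closed coadjoint orbits of $U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D05, 53D20, 37J35, 15A21}

\begin{abstract}
We compute the Gromov width of every coadjoint orbit of $U(p,q)$, with no restriction on multiplicities or Jordan blocks. For the orbit of a self-adjoint operator $A$, it is $2\pi$ times the length of the shortest real interval along which the Hermitian pencil $x-A$ is not locally congruent to one fixed signed Smith form. In contrast with $U(n)$, this interval can contain eigenvalues in its interior, and orbits with the same Jordan form can have finite and infinite width.
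\end{abstract}
\maketitle

\section{Introduction}

The Gromov width $w(M)$ of a symplectic manifold of dimension $2N$ is the supremum of the numbers $c$ for which the ball $\{z\in\C^N:\pi|z|^2<c\}$ embeds symplectically in $M$. Karshon and Tolman \cite{KT} and Lu \cite{Lu} computed it for Grassmannians. Pabiniak \cite{Pa} used the Gelfand-Zeitlin system to embed balls in all coadjoint orbits of $U(n)$, and Caviedes Castro \cite{Ca} proved the matching upper bound. Thus the orbit of a Hermitian matrix has width $2\pi$ times the smallest gap between distinct eigenvalues. For other compact groups see \cite{FLP}, \cite{AHLL}.

Much less is known for noncompact groups. Some orbits are symplectomorphic to standard models: Hermitian symmetric spaces \cite{Mc}, holomorphic orbits \cite{De}, and orbits of hyperbolic elements \cite{ABB}. We know of no published computation of the width beyond what follows from such models. In this paper we solve the problem for all coadjoint orbits of $U(p,q)$. We do not treat other real forms.

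Let $V$ be a complex vector space of dimension $n=p+q$ with a Hermitian form $\la u,v\ra=v^*Ju$ of signature $(p,q)$, and let $G=U(V)$. A self-adjoint operator $A$ defines the functional $iY\mapsto\tr(AY)$ on the Lie algebra of $G$. The coadjoint orbits are then the $G$-conjugacy classes $\cO_A$ of self-adjoint operators. We use the Kostant-Kirillov-Souriau form, whose sign does not affect the width. The $U(2)$-orbit of $\mathrm{diag}(0,1)$ has area $2\pi$.

Consider the Hermitian pencil $H_A(x)=J(x-A)$. Let $f_1,\dots,f_n$ be its monic invariant factors, ordered so that $f_{j+1}$ divides $f_j$. They have real coefficients, and $f_1$ is the minimal polynomial of $A$. For $t\in\R$, we write $H\cong_t H'$ if $H'=P^*HP$ near $t$ for an invertible analytic matrix function $P$ of the real variable $x$. We write $\la\phi_1,\dots,\phi_n\ra$ for a diagonal matrix. For an interval $I\subset\R$, set
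\begin{equation}\label{eq:sigma}
\Sigma(I)=\{\tau\in\{\pm1\}^n:\ H_A\cong_t\la\tau_1f_1,\dots,\tau_nf_n\ra\text{ for all }t\in I\},
\end{equation}
and let
$$\delta(A)=\inf\{t-s:\ \Sigma([s,t])=\emptyset\}.$$
The number $\delta(A)$ is either infinite or the difference of two distinct real eigenvalues. It is read off from the canonical form of $A$ by comparing finitely many signs. Our main result is the following.

\begin{thm}\label{thm:main}
For every non-scalar self-adjoint operator $A$,
$$w(\cO_A)=2\pi\,\delta(A).$$
In particular, $\cO_A$ contains balls of every size if and only if $\Sigma(\R)\neq\emptyset$.
\end{thm}

For closed orbits the answer takes a simple form. Let $A$ be diagonalizable, with real eigenvalues $\lambda_1<\dots<\lambda_r$ whose eigenspaces have signatures $(p_i,q_i)$. Draw $r$ top-aligned columns, the $i$th containing $p_i$ plus signs and $q_i$ minus signs. Say that columns $a,\dots,b$ \emph{alternate} if each of them can be reordered so that the signs alternate along every row, empty places being skipped.

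\begin{cor}\label{c:ss}
If $A$ is diagonalizable and non-scalar, then $w(\cO_A)$ is the minimum of $2\pi(\lambda_b-\lambda_a)$ over the pairs $a<b$ for which columns $a,\dots,b$ do not alternate. It is infinite if there is no such pair.
\end{cor}

In section \ref{s:signs}, we describe the sets $\Sigma(I)$ and give examples. In section \ref{s:border}, we study the compression of $A$ to a hyperplane. In section \ref{s:balls}, we prove the lower bound by constructing Gelfand-Zeitlin action-angle coordinates on an open subset of $\cO_A$. The main difficulty is that the action variables must be allowed to pass through eigenvalues of $A$, where the compressions acquire larger Jordan blocks. In section \ref{s:curves}, we prove the upper bound by finding rational curves in a K\"ahler model of the orbit.

\begin{rem}
The flows we use are those of Guillemin and Sternberg \cite{GS} and Kostant and Wallach \cite{KW}. The technique of analyzing their level sets one row at a time, allowing Jordan blocks and eigenvalues common to consecutive submatrices, appears for $\mathfrak{gl}(n,\C)$ in \cite{Co}. Our K\"ahler model is a finite-dimensional version, using quiver varieties \cite{Na}, of the description of real orbits by Nahm's equations \cite{Ve}, \cite{Bi}. Arrays of signs like those above, and the fibres studied in section \ref{s:lines}, occur in the study of associated varieties for $U(p,q)$ \cite{Tr}, \cite{BZ}.
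\end{rem}

\section{The sets $\Sigma(I)$}\label{s:signs}

We recall the local classification of Hermitian matrices (see \cite{GLR}). A Hermitian matrix that is meromorphic at $t\in\R$ and not identically singular is congruent at $t$ to a diagonal matrix with entries $\pm(x-t)^e$. The numbers of plus and minus signs attached to each exponent $e$ form a complete set of invariants. In particular, a common summand can be cancelled. For $H_A$, the exponents are the orders of vanishing of the $f_j$ at $t$. If $e\geq1$ is the largest one, its signs give the signature of $\la(A-t)^{e-1}\,\cdot\,,\cdot\,\ra$ on the generalized eigenspace.

It follows that $\Sigma(\{t\})$ is non-empty, that it is locally constant away from the eigenvalues, and that $\Sigma(\{t\})\subset\Sigma(\{t'\})$ for $t'$ near $t$. This justifies the description of $\delta(A)$ in the introduction.

Let $I$ be a compact interval. Call $j<n$ a \emph{break} for $I$ if $f_j/f_{j+1}$ has a zero in $I$. Cutting $\{1,\dots,n\}$ after each break divides it into \emph{runs}. If $j$ lies in a run with last index $k$, then $f_j/f_k$ has constant sign on $I$, and we put $\hat\tau_j=\tau_j\sgn(f_j/f_k)$.

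\begin{lem}\label{l:runs}
If $\tau\in\Sigma(I)$, then $\Sigma(I)$ consists exactly of the vectors obtained from $\tau$ by permuting the $\hat\tau_j$ within each run.
\end{lem}
\begin{proof}
Such permutations do not change the local invariants. Conversely, we show by induction on the runs that the sum of the $\hat\tau_j$ over a run is the same for all members of $\Sigma(I)$. Let the run end at $k$. Choose $t\in I$ where $f_k/f_{k+1}$ vanishes, or any $t\in I$ if $k=n$. The indices $j$ for which $f_j$ has the same order at $t$ as $f_k$ form a union of runs ending at $k$. The sum of the signs attached to this order is an invariant of $H_A$. It is a combination of the sums over these runs, with coefficients $\pm1$ independent of $\tau$. The earlier sums therefore determine the last one.
\end{proof}

Suppose that $j$ and $j+1$ lie in the same run and $\hat\tau_j=-\hat\tau_{j+1}$. We call the operation of negating $\tau_j$ and $\tau_{j+1}$ an \emph{exchange at $j$}. It preserves membership in $\Sigma(I)$. A \emph{completion} of $(\tau_1,\dots,\tau_{j-1})$ is a member of $\Sigma(I)$ beginning with these entries. Lemma \ref{l:runs} has the following immediate consequence.

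\begin{cor}\label{c:complete}
All completions of $(\tau_1,\dots,\tau_{j-1})$ are obtained from any one of them by permuting the $\hat\tau_i$ with $i\geq j$ within runs. If both values of $\tau_j$ occur, then there are two completions that differ by an exchange at $j$.
\end{cor}

The next lemma shows that Corollary \ref{c:ss} follows from Theorem \ref{thm:main}.

\begin{lem}\label{l:alt}
If $A$ is diagonalizable, then $\Sigma([\lambda_a,\lambda_b])\neq\emptyset$ if and only if columns $a,\dots,b$ alternate.
\end{lem}
\begin{proof}
Put $n_i=p_i+q_i$. The real roots of $f_j$ are the $\lambda_i$ with $n_i\geq j$. They are simple, so $f_j'$ has alternating signs at them. If $\tau\in\Sigma([\lambda_a,\lambda_b])$, then exactly $p_i$ of the numbers $\tau_jf_j'(\lambda_i)$, $j\leq n_i$, are positive. Their signs give the required array.

Conversely, let $\nu=n_{i_0}$ be the largest of $n_a,\dots,n_b$. An alternating array determines $\tau_1,\dots,\tau_\nu$ by the same rule. Choose the remaining $\tau_j$ so that $\tau\in\Sigma(\{\lambda_{i_0}\})$. The signatures of $H_A(x)$ and $\la\tau_jf_j(x)\ra$ agree near $\lambda_{i_0}$ and have the same jump at each $\lambda_i$, $a\leq i\leq b$. They therefore agree near the whole interval. The signs for exponent $1$ agree by construction, so those for exponent $0$ agree as well.
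\end{proof}

\begin{exam}
Take three eigenvalues $\lambda_1<\lambda_2<\lambda_3$ with signatures $(2,0),(0,1),(2,0)$. The orbit is $U(4,1)/(U(2)\times U(1)\times U(2))$. Each pair of adjacent columns alternates, but all three columns do not. The width is $2\pi(\lambda_3-\lambda_1)$, independently of $\lambda_2$. The same holds for the signatures $(1,0),(1,1),(0,1)$ in $U(2,2)$.
\end{exam}

\begin{exam}
For $U(2,1)$, let $f_1=(x-s)(x-t)^2$ with $s\neq t$ real. There are two orbits with this minimal polynomial, distinguished by the sign of the Jordan block at $t$. The eigenvalue $s$ forces $\tau_1=1$. The eigenvalue $t$ forces $\tau_1=1$ for one orbit and $\tau_1=-1$ for the other. Their widths are $\infty$ and $2\pi|t-s|$.
\end{exam}

\section{Compression to a hyperplane}\label{s:border}

Let $B$ be a self-adjoint operator on a non-degenerate Hermitian space $E$, with invariant factors $b_1,b_2,\dots$. For $v\in E$, we have
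$$\la(x-B)^{-1}v,v\ra=h_v(x)/b_1(x).$$
Here $h_v$ is a real polynomial of degree less than $\deg b_1$, and its coefficient of $x^{\deg b_1-1}$ is $\la v,v\ra$. We call $v$ \emph{maximal} if its annihilator in $\C[x]$ is generated by $b_1$.

\begin{prop}\label{p:border}
The map $v\mapsto h_v$ is a submersion at every maximal vector.

Let $\epsilon=\pm1$, and let $g$ be a real monic polynomial of degree $\deg b_1-1$ with simple roots, having no non-real root in common with $b_1$. Suppose that for every $t\in\R$ there is a matrix $H'$ such that
$$H_B\cong_t\begin{cases}\la\epsilon gb_1\ra\oplus H'&\text{if }g(t)\neq0,\\ \la b_1,-b_1\ra\oplus H'&\text{if }g(t)=0.\end{cases}$$
Then the maximal vectors with $h_v=\epsilon g$ form a non-empty connected set. For each such $v$, the compression $B'$ of $B$ to $v^\perp$ has invariant factors $gb_2,b_3,\dots$, and
$$H_{B'}\cong_t\begin{cases}H'&\text{if }g(t)\neq0,\\ \la-\epsilon gb_1\ra\oplus H'&\text{if }g(t)=0.\end{cases}$$
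\end{prop}
\begin{proof}
The differential of $v\mapsto h_v$ is $u\mapsto2\,\mathrm{Re}\la b_1(x)(x-B)^{-1}v,u\ra$. If $v$ is maximal, the coefficients of the vector polynomial $b_1(x)(x-B)^{-1}v$ are linearly independent. The differential is then onto.

The equation $h_v=\epsilon g$ prescribes the principal part of $h_v/b_1$ at each eigenvalue. So the set of solutions is a product, with a factor for each real eigenvalue and for each conjugate pair of non-real ones. Let $e$ be the order of $b_1$ at the eigenvalue under consideration.

For a pair $z,\bar z$, the conditions on the components of $v$ are
$$\la(B-z)^kv_z,v_{\bar z}\ra=c_k,\qquad 0\leq k<e,$$
with $c_{e-1}\neq0$. The solutions form an affine bundle over the connected set of $v_z$ with $(B-z)^{e-1}v_z\neq0$.

For a real eigenvalue $t$, put $Q=B-t$. The conditions are $\la Q^kv_t,v_t\ra=c_k$ for $0\leq k<e$, and $Q^{e-1}v_t\neq0$. Split the generalized eigenspace orthogonally as $E'\oplus E''$, where $E'$ carries the Jordan blocks of size $e$. Let $E_0$ be a complement of $QE'$ in $E'$, and write
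$$v_t=u+\sum_{k<e}Q^ku_k,\qquad u\in E'',\ u_k\in E_0.$$
The condition with index $e-1$, together with maximality, says that $u_0$ is a non-zero vector of norm $c_{e-1}$ for the non-degenerate form $\la Q^{e-1}\cdot\,,\cdot\,\ra$ on $E_0$. The hypothesis on $H_B$ says that such vectors exist. By Witt's theorem they form one orbit of a connected group. Given $u,u_0,\dots,u_{k-1}$ with $k\geq1$, the condition with index $e-1-k$ prescribes $\mathrm{Re}\la Q^{e-1}u_k,u_0\ra$. Hence this factor is also non-empty and connected.

To find $H_{B'}$, use a basis consisting of $v$ and a basis of $v^\perp$. The matrix $N=b_1H_B^{-1}$ is polynomial, and $N_{11}=\epsilon g$. The Schur complement $N'$ of this entry is $b_1H_{B'}^{-1}$. At a point where $g\neq0$, Gaussian elimination with pivot $N_{11}$ transforms $N$ into $\la\epsilon g\ra\oplus N'$. At a real point this is a congruence. This proves both assertions at such points. A non-real root of $g$ is a simple root of $\det(x-B')=gb_2b_3\cdots$, which determines the invariant factors there.

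Finally, let $t$ be a real root of $g$. Since $v$ is maximal, $N_{k1}(t)\neq0$ for some $k>1$. The principal block of $N$ on the indices $1,k$ has negative determinant at $t$. Thus $N\cong_t\la1,-1\ra\oplus N''$, where $N''$ is the Schur complement of that block. The entries of $N'$ have at most simple poles at $t$, and $N'_{kk}$ is a negative unit divided by $\epsilon g$. Elimination with pivot $N'_{kk}$ gives $N'\cong_t\la-\epsilon/g\ra\oplus N''$. Dividing by $b_1$, inverting and cancelling, we obtain the stated form of $H_{B'}$. Since $b_1$ and $b_2$ have the same order at $t$, the invariant factors are as claimed.
\end{proof}

\section{Constructing balls}\label{s:balls}
\subsection{Overview}
Fix a real number $m$ with $0<m<\delta(A)$. We will show that $w(\cO_A)\geq2\pi m$. Put $d_j=\deg f_j$ and
$$D_j=d_1+\dots+d_j-j.$$
Since $(d_j)$ is a partition of $n$, we have $D_j\geq0$ and $D_0=D_n=0$. The formula of Frobenius for the dimension of a centralizer gives
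\begin{equation}\label{eq:dim}
\dim_\R\cO_A=n^2-\sum_j(2j-1)d_j=2\sum_jD_j.
\end{equation}

Applying Proposition \ref{p:border} repeatedly produces polynomials $g_j$ of degree $D_j$. Their roots will be our action variables. In section \ref{s:roots}, we position the real roots so that all of them can be moved a distance $m$ to the right. In section \ref{s:angles}, we construct the corresponding action-angle coordinates.

\subsection{Choosing the real roots}\label{s:roots}
Let $W_\xi=[\xi,\xi+m]$ and $\Sigma_\xi=\Sigma(W_\xi)$. This set is non-empty for all $\xi\in\R$. Let $C$ be the finite set of $\xi$ for which an endpoint of $W_\xi$ is an eigenvalue of $A$. Then $\Sigma_\xi$ is locally constant off $C$, and $\Sigma_\xi\subset\Sigma_{\xi'}$ for $\xi'$ near any given $\xi$. Completions and exchanges at a point $\xi$ refer to the interval $W_\xi$.

\begin{prop}\label{p:roots}
There are signs $\epsilon_1,\dots,\epsilon_n$ and disjoint finite sets $P_0,\dots,P_n\subset\R\setminus C$ with the following properties. Put
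$$\gamma_j(\xi)=\prod_{\eta\in P_j}(\xi-\eta),\qquad \tau_j(\xi)=\epsilon_j\sgn\bigl(\gamma_{j-1}(\xi)\gamma_j(\xi)\bigr).$$
\begin{enumerate}
\item[(a)] If $\xi$ lies in no $P_j$, then $\tau(\xi)\in\Sigma_\xi$.
\item[(b)] If $\xi\in P_j$, then $\tau(\xi-0)$ and $\tau(\xi+0)$ differ by an exchange at $j$.
\item[(c)] $|P_j|\leq D_j$ and $|P_j|\equiv D_j\pmod 2$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $P_0=\emptyset$. Suppose that $P_i$ and $\epsilon_i$ have been chosen for $i<j$ and satisfy (c). Write $\tau_{<j}=(\tau_1,\dots,\tau_{j-1})$. We assume inductively:
\begin{enumerate}
\item Off the sets $P_i$, $i<j$, the vector $\tau_{<j}(\xi)$ has a completion.
\item At $\xi\in P_i$ with $i\leq j-2$, the vectors $\tau_{<j}(\xi\pm0)$ differ by an exchange at $i$.
\item At $\xi\in P_{j-1}$, they have completions that differ by an exchange at $j-1$.
\end{enumerate}

Off the sets $P_i$, let $S(\xi)$ be the set of signs $s$ for which
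$$\bigl(\tau_{<j}(\xi),\ s\sgn\gamma_{j-1}(\xi)\bigr)$$
has a completion. By (2), $S$ has the same value on both sides of a point of $P_i$ with $i\leq j-2$, and we give it this value at the point. At $\xi\in P_{j-1}$, the $j$th entry of the completions in (3) changes sign together with $\gamma_{j-1}$. It therefore determines one sign $s$ lying in both $S(\xi-0)$ and $S(\xi+0)$, and we put $S(\xi)=\{s\}$. Now $S$ is everywhere non-empty, is locally constant off a finite set, and satisfies $S(\xi)\subset S(\xi')$ for $\xi'$ near $\xi$.

Say that $S$ \emph{shrinks} at $\xi$ if $S(\xi)\neq S(\xi-0)$. We claim that this requires $\xi\in P_{j-1}$ or $f_j(\xi+m)=0$. Otherwise, let $\xi'$ be slightly less than $\xi$. The intervals $W_\xi$ and $W_{\xi'}$ have the same breaks among the indices $\geq j$, and $\Sigma_\xi\subset\Sigma_{\xi'}$. Corollary \ref{c:complete} then gives $S(\xi)=S(\xi')$. Thus $S$ shrinks at no more than $|P_{j-1}|+d_j\leq D_j+1$ points.

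We choose a piecewise constant function $s(\xi)\in S(\xi)$ by moving from left to right and keeping the current value as long as possible. A value can be lost only at a point where $S$ shrinks. Just before such a point $S=\{\pm1\}$, and we change sign there, avoiding $C$ and the earlier sets $P_i$. Let $P_j$ be the set of sign changes and $\epsilon_j=s(+\infty)$, so that $s=\epsilon_j\sgn\gamma_j$.

It remains to arrange (c). Its parity condition says that $\tau_jf_j$ has opposite signs at $+\infty$ and $-\infty$. This holds for the earlier indices. Moreover, $H_A$ has signature $(p,q)$ at $+\infty$ and $(q,p)$ at $-\infty$. So the entries with indices $\geq j$ must have some signature $(p',q')$ at $+\infty$ and signature $(q',p')$ at $-\infty$.

If $p'q'=0$, the parity condition is automatic, and $|P_j|\leq D_j+1$ improves to $|P_j|\leq D_j$. If $p'q'>0$, then $S=\{\pm1\}$ near both ends. We choose the initial value so that no change is needed at the first point where $S$ shrinks. Then $|P_j|\leq D_j$. If the parity is wrong, we add one change of sign far to the right, which preserves this inequality.

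Properties (1) and (2) for $j+1$ hold by construction, and (3) follows from Corollary \ref{c:complete}. Since $D_n=0$, we end with $P_n=\emptyset$, and (a) and (b) follow.
\end{proof}

\subsection{Action-angle coordinates}\label{s:angles}
List the points of $\b igcup P_j$ as $\xi_1<\dots<\xi_{k_0}$. We define an open set $\Delta$ of tuples of real monic polynomials $(g_0,\dots,g_n)$ with $\deg g_j=D_j$. The real roots of $g_j$ are the numbers
\begin{equation}\label{eq:simplex}
\mu_k=\xi_k+c_k\quad(\xi_k\in P_j),\qquad\text{where }0<c_1<\dots<c_{k_0}<m.
\end{equation}
By Proposition \ref{p:roots}(c), the remaining roots can be taken in conjugate pairs. We denote these pairs, for all $j$ together, by $z_l,\bar z_l$ with $1\leq l\leq l_0$. Each $z_l$ ranges over its own open square of side $m$ in the upper half-plane. The squares are disjoint and contain no eigenvalue of $A$. In the coordinates $\mu_k$, $\mathrm{Re}\,z_l$, $\mathrm{Im}\,z_l$, the set $\Delta$ is convex.

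Fix a point of $\Delta$, and put $\phi_j=\epsilon_jg_{j-1}g_jf_j$. By (\ref{eq:simplex}), there is an increasing homeomorphism $\xi\mapsto t(\xi)$ of $\R$ with $t(\xi_k)=\mu_k$ and $t(\xi)\in W_\xi$. The sign of $g_j(t(\xi))$ is that of $\gamma_j(\xi)$. Proposition \ref{p:roots} therefore gives the case $j=0$ of the following statement about a pencil $H_j$, with $H_0=H_A$:
\begin{quote}
$(*_j)$ For every real $t$, we have $H_j\cong_t\la\phi_{j+1},\dots,\phi_n\ra$, except that at a root of $g_i$ with $i>j$ the pair $\phi_i,\phi_{i+1}$ is replaced by $f_i,-f_i$.
\end{quote}
It also shows that $\phi_{i+1}/\phi_i$ is a negative unit at each real root of $g_i$.

Suppose that $B$ has invariant factors $g_jf_{j+1},f_{j+2},\dots$ and that $H_B$ satisfies $(*_j)$. Proposition \ref{p:border} applies with $g=g_{j+1}$ and $\epsilon=\epsilon_{j+1}$, because $\epsilon gb_1=\phi_{j+1}$. The compression $B'$ has invariant factors $g_{j+1}f_{j+2},f_{j+3},\dots$, and $H_{B'}$ satisfies $(*_{j+1})$. The process can thus be continued for all $n$ steps.

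Looking at $x=+\infty$, we see that exactly $p$ of the $\epsilon_j$ are positive. Fix an orthogonal basis $u_1,\dots,u_n$ of $V$ with $\la u_j,u_j\ra=\epsilon_j$. For $X\in\cO_A$, let $X^j$ be the compression of $X$ to $V^j=\mathrm{span}(u_{j+1},\dots,u_n)$. Let $U$ be the set of $X\in\cO_A$ such that each $u_j$ is maximal for $X^{j-1}$ and
\begin{equation}\label{eq:char}
\det(x-X^j)=g_jf_{j+1}\cdots f_n\qquad(0\leq j\leq n)
\end{equation}
for some $(g_j)\in\Delta$. Define $\Phi:U\to\Delta$ by $\Phi(X)=(g_j)$.

\begin{lem}\label{l:sub}
The set $U$ is open in $\cO_A$, and $\Phi$ is a surjective submersion with connected fibres.
\end{lem}
\begin{proof}
Write $X=\kappa^{-1}A\kappa$ with $\kappa\in G$, and use the frame $v_j=\kappa u_j$ in place of $X$. By Cramer's rule, (\ref{eq:char}) says that $h_{v_j}=\epsilon_jg_j$ for the compression of $A$ to $\{v_1,\dots,v_{j-1}\}^\perp$. We choose $v_1,v_2,\dots$ in turn. At each step, the minimal polynomial $g_{j-1}f_j$ depends smoothly on the earlier vectors, and maximality is an open condition. By Proposition \ref{p:border}, $g_j$ is a submersive function of $v_j$ for fixed earlier vectors, and its level sets over $\Delta$ are non-empty and connected. So the frames in question form an open set, and they submerse onto $\Delta$. Each fibre is a tower of surjective submersions with connected fibres, and is therefore connected. These properties descend along $G\to\cO_A$.
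\end{proof}

\begin{thm}\label{thm:lower}
The manifold $U$ is symplectomorphic to $\Delta\times\mathcal T$ with its standard form, where $\mathcal T=(\R/2\pi\mathbb Z)^{k_0+l_0}\times\R^{l_0}$. The action variables are $\mu_k$ and $2\,\mathrm{Re}\,z_l$ for the circles, and $2\,\mathrm{Im}\,z_l$ for the lines. Consequently $w(\cO_A)\geq2\pi m$.
\end{thm}
\begin{proof}
The coefficients of the polynomials $\det(x-X^j)$ Poisson commute. Their flows are complete, and conjugate $X$ by elements of $U(V^j)$ that commute with $X^j$ (see \cite{GS}, \cite{KW}). Such an element conjugates the pair $(X^{i-1},u_i)$ for $i\leq j$, and leaves $X^{i-1}$ unchanged for $i>j$. Hence the flows preserve $U$ and $\Phi$. By (\ref{eq:char}), every smooth function pulled back from $\Delta$ has a complete flow, and these flows commute.

Let $\Delta^\circ$ be the dense open set where no $\mu_k$ is an eigenvalue of $A$. Over $\Delta^\circ$, each root $\nu$ of $g_j$ is a simple eigenvalue of $X^j$. Let $\Pi_\nu$ be its spectral projection, extended by zero on $(V^j)^\perp$. Up to the sign of $s$, the flows of $\mu_k$, $2\,\mathrm{Re}\,z_l$ and $2\,\mathrm{Im}\,z_l$ are conjugation by
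$$\exp(is\Pi_{\mu_k}),\qquad\exp\bigl(is(\Pi_{z_l}+\Pi_{\bar z_l})\bigr),\qquad\exp\bigl(s(\Pi_{z_l}-\Pi_{\bar z_l})\bigr).$$
The first two are $2\pi$-periodic over $\Delta^\circ$, and hence on all of $U$. We obtain an action of $\mathcal T$. By (\ref{eq:dim}) and Lemma \ref{l:sub}, it is locally free and transitive on each fibre of $\Phi$.

Suppose that a non-trivial element of $\mathcal T$ fixes a point $X$ over $\Delta^\circ$. Let $j$ be the largest level at which it has a non-trivial component, and let $\kappa\in U(V^j)$ be the corresponding conjugating element. The flows at levels less than $j$ do not change $X^{j-1}$, so $\kappa$ commutes with $X^{j-1}$. It therefore fixes the projection $y$ of $X^{j-1}u_j$ to $V^j$. As $\kappa\neq1$, we have $\Pi_\nu y=0$ for some root $\nu$ of $g_j$. The $\bar\nu$-eigenvector of $X^j$ is then orthogonal to $y$, so it is an eigenvector of $X^{j-1}$. But $\bar\nu$ is not a root of $g_{j-1}f_j$. Thus the action is free over $\Delta^\circ$. By the implicit function theorem, a non-trivial stabilizer on one fibre would persist on nearby fibres. The action is therefore free everywhere.

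Now $\Phi$ is a principal $\mathcal T$-bundle with Lagrangian fibres over a convex base. It has a Lagrangian section, which gives the required coordinates.

The simplex (\ref{eq:simplex}) is equivalent under $GL(k_0,\mathbb Z)$ and a translation to the standard open simplex of size $m$. Its product with $(\R/2\pi\mathbb Z)^{k_0}$ contains balls of every capacity less than $2\pi m$ (\cite{Tra}; see \cite[Proposition 2.5]{Pa}). The other factors of $\Delta\times\mathcal T$ are cylinders of area $4\pi m$ and strips of infinite area. A product of balls of capacity $c$ contains a ball of capacity $c$, so the last assertion follows.
\end{proof}

\section{Rational curves and the upper bound}\label{s:curves}

In this section we prove the following theorem. Together with Theorem \ref{thm:lower}, it gives Theorem \ref{thm:main}.

\begin{thm}\label{thm:upper}
If $\Sigma([s,t])=\emptyset$, then $w(\cO_A)\leq2\pi(t-s)$.
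\end{thm}

\subsection{Reduction to closed orbits}

\begin{lem}\label{l:reduce}
It suffices to prove Theorem \ref{thm:upper} for diagonalizable $A$.
\end{lem}
\begin{proof}
By the canonical form of a self-adjoint operator \cite{GLR}, $V$ is an orthogonal sum of modules $\C[x]/(\psi)$ with forms $\pm\sum\mathrm{Res}(u\bar v/\psi)$. Here $\psi$ is $(x-z)^e$ with $z$ real, or $(x-z)^e(x-\bar z)^e$ with $z$ non-real. Replace each $(x-z)^e$ by $\prod_{c=1}^e(x-z-c\eta)$, for small real $\eta$. After identifying the resulting Hermitian spaces with $V$, we get a smooth family $A_\eta$ with $A_0=A$. For small $\eta>0$, the operator $A_\eta$ is diagonalizable. Its invariant factors $f_j^\eta$ come from the $f_j$ by the same substitution, so its orbit has the same dimension as $\cO_A$.

Let $I$ be a small compact interval around a real eigenvalue $t_0$ of $A$. The pencil of each summand has corank at most one. A summand that is singular at $t_0$ thus has a fixed hyperplane on which its pencil is non-degenerate for $x\in I$ and all small $\eta$. Taking a Schur complement, we see that along $I$ this pencil is locally congruent to $\la\pm\psi^\eta,\pm1,\dots,\pm1\ra$, with signs independent of $\eta$. The other summands are non-degenerate along $I$ and have constant signature. Hence one vector $\tau$ lies in $\Sigma(I)$ for all the $A_\eta$ with $\eta\geq0$ small. The breaks for $I$ do not depend on $\eta$. By Lemma \ref{l:runs}, neither does $\Sigma(I)$. It follows that $\Sigma([s-\varepsilon,t+\varepsilon])$ is empty for $A_\eta$ when $\varepsilon>0$ is fixed and $\eta$ is small.

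Now take a symplectic embedding of a closed ball in $\cO_A$, and lift it to a smooth map $\kappa$ from the ball to $G$. For small $\eta$, the map $\kappa A_\eta\kappa^{-1}$ embeds the ball in $\cO_{A_\eta}$. The pulled-back form is $\pm d\la A_\eta,\kappa^{-1}d\kappa\ra$, which converges smoothly to the standard form. By Moser's argument, any slightly smaller ball embeds symplectically in $\cO_{A_\eta}$ for small $\eta$. Thus
$$w(\cO_A)\leq\liminf_{\eta\to0^+}w(\cO_{A_\eta}),$$
and the lemma follows.
\end{proof}

From now on $A$ is diagonalizable. We use the notation of Corollary \ref{c:ss} and put $\zeta_i=\lambda_{i+1}-\lambda_i$. By Lemma \ref{l:alt}, we may assume that $[s,t]=[\lambda_a,\lambda_b]$ and that columns $a,\dots,b$ do not alternate.

\subsection{A K\"ahler model}
Let $V_0$ be the sum of the eigenspaces of $A$ for real eigenvalues, and let $W_z$ be the eigenspace for a non-real eigenvalue $z$. We may take $J$ to be an involution that preserves $V_0$ and exchanges $W_z$ with $W_{\bar z}$. It defines a $\mathbb Z/2$-grading, and its centralizer $K$ in $G$ is a maximal compact subgroup. Let
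$$M=U(V_0)\times\prod_{\mathrm{Im}\,z>0}GL(W_z),\qquad L=K\cap M.$$

Let $Y_0$ be the variety of pairs $(F,y)$ of the following kind. The flag $0=F_0\subset\dots\subset F_r=V_0$ consists of graded subspaces, and $F_i/F_{i-1}$ has graded dimension $(p_i,q_i)$. The endomorphism $y$ of $V_0$ is odd and satisfies $yF_i\subset F_{i-1}$. Thus $Y_0$ is a vector bundle over a product of two flag varieties. Let $Y=K_\C\times_{L_\C}Y_0$, and let $\mathcal L_i$ be the line bundle $(\det F_i)^{-1}$ on $Y$.

\begin{prop}\label{p:model}
The orbit $\cO_A$ is symplectomorphic to $(Y,\omega)$ for a K\"ahler form $\omega$. The form $\omega/2\pi$ is the Chern form of a Hermitian metric on $\sum_i\zeta_i\mathcal L_i+\mathcal L$, where $\mathcal L$ is a real combination of line bundles pulled back from $K_\C/L_\C$.
\end{prop}
\begin{proof}
We first treat the $U(V_0)$-orbit $\cO_0$ of $A|_{V_0}$. For $1\leq i\leq r$, let $V_i$ be a graded Hermitian space of signature $\sum_{l>i}(p_l,q_l)$. We write $\dagger$ for adjoints with respect to the indefinite forms, and $*$ for adjoints with respect to the associated definite ones. Consider tuples of maps $T_i:V_{i-1}\to V_i$, with the symplectic form $2\,\mathrm{Im}\sum\tr(T_i^\dagger T_i')$. The equations
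\begin{equation}\label{eq:level}
T_iT_i^\dagger-T_{i+1}^\dagger T_{i+1}=\zeta_i\qquad(1\leq i<r)
\end{equation}
define a level set of the moment map of $\mathcal G=\prod_{i\geq1}U(V_i)$.

Put $X_i=\lambda_{i+1}+T_{i+1}^\dagger T_{i+1}$. Then (\ref{eq:level}) says $X_i=\lambda_i+T_iT_i^\dagger$. By descending induction, $X_i$ is diagonalizable, with eigenvalues $\lambda_l$ of signatures $(p_l,q_l)$ for $l>i$. Indeed, $T_i^\dagger(X_i-\lambda_i)^{-1/2}$ is an isometric embedding of $V_i$ in $V_{i-1}$. The operator $X_{i-1}$ agrees with $X_i$ on its image and equals $\lambda_i$ on the orthogonal complement. So solutions of (\ref{eq:level}) correspond to chains of isometric embeddings. The group $\mathcal G$ acts freely on them with closed orbits, and the moment map $X_0$ identifies the symplectic quotient with $\cO_0$.

Write $T_i=\alpha_i+\beta_i^*$, where $\alpha_i:V_{i-1}\to V_i$ is even and $\beta_i:V_i\to V_{i-1}$ is odd. Then $T_i^\dagger=\alpha_i^*-\beta_i$, and our symplectic form is a flat K\"ahler form in the complex coordinates $\alpha_i,\beta_i$. Put $\Gamma_i=\alpha_i\beta_i-\beta_{i+1}\alpha_{i+1}$. The odd part of (\ref{eq:level}) is $\Gamma_i=\Gamma_i^*$, and the even part is
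\begin{equation}\label{eq:real}
\alpha_i\alpha_i^*-\beta_i^*\beta_i-\alpha_{i+1}^*\alpha_{i+1}+\beta_{i+1}\beta_{i+1}^*=\zeta_i.
\end{equation}
The function $\sum\tr(T_i^*T_i)$ is critical along a $\mathcal G$-orbit exactly where $\Gamma_i=-\Gamma_i^*$ for all $i$. By \cite{RS}, each closed orbit contains critical points, and they form one orbit of the maximal compact subgroup $\mathcal G_K$. Hence $\cO_0$ is in bijection with the K\"ahler quotient of $\{\Gamma_i=0\}$ by $\mathcal G_K$ at the level (\ref{eq:real}).

Since all $\zeta_i>0$, this quotient is the quotient by $(\mathcal G_K)_\C$ of the set of solutions of $\Gamma_i=0$ with every $\alpha_i$ surjective (\cite{Ki}, \cite{Na}). Setting $F_i=\ker(\alpha_i\cdots\alpha_1)$ and $y=\beta_1\alpha_1$ identifies it with $Y_0$. The bijection $Y_0\to\cO_0$ is smooth and equivariant for $K\cap U(V_0)$. It matches the two symplectic forms, since both pull back to the flat form. It is therefore a symplectomorphism.

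Next, let $MN$ be the parabolic subgroup stabilizing an isotropic flag formed from the $W_z$ with $\mathrm{Im}\,z>0$. We identify Lie algebras with their duals. The operator $\mathrm{ad}\,A$ is invertible on $\mathfrak n$, so
$$\cO_A=K\times_L(M\cdot A+\mathfrak n),\qquad M\cdot A\simeq\cO_0.$$
On $K\times(M\cdot A+\mathfrak n)$, the orbit form pulls back to the sum of the form on $\cO_0$ and $\pm d\la X,k^{-1}dk\ra$, where $X\in M\cdot A+\mathfrak n$. Projection to $\mathfrak k$ maps $\mathfrak n$ isomorphically onto the orthogonal complement of $\mathfrak l$. Thus $\cO_A$ is the symplectic quotient of $T^*K\times\cO_0$ by $L$ at a central level.

Give $T^*K=K_\C$ its standard K\"ahler structure (see \cite[\S1.2]{Bi}), which has an invariant potential of quadratic growth. On an $L_\C$-orbit in $K_\C\times Y_0$, the Kempf-Ness function is the sum of this potential and a convex function, so it is proper. Every orbit therefore meets the level set, and the quotient is $Y$.

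Altogether, $Y$ is a K\"ahler quotient, at a central level, of a manifold with a global invariant K\"ahler potential. The reduced form is then the curvature form of the real line bundle defined by that level. The group $\mathcal G_K$ contributes $\sum\zeta_i\det(V_0/F_i)$, and the rest comes from characters of $L$.
\end{proof}

\subsection{Lines through a general point}\label{s:lines}
Let $E$ be a vector space. Fix the dimensions of a partial flag in $E$, and let $Q\subset GL(E)$ be the stabilizer of one such flag. For nilpotent $y$, let $\mathcal F_y$ be the variety of flags of this type with $yF_i\subset F_{i-1}$ for all $i$. We recall from \cite{Sp} that
\begin{equation}\label{eq:semismall}
\dim\mathcal F_y\leq\dim GL(E)/Q-\tfrac12\dim GL(E)\cdot y.
\end{equation}
If $\mathcal F_y\neq\emptyset$, the right side is zero exactly when $y$ lies in the Richardson orbit of $Q$.

\begin{lem}\label{l:brick}
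If $\mathcal F_y$ has positive dimension at $F$, then it contains a rational curve through $F$ on which each $(\det F_i)^{-1}$ has degree $0$ or $1$.
\end{lem}
\begin{proof}
Consider diagrams of vector spaces $(S_i)_{i\in\mathbb Z}$ with commuting maps $\iota:S_i\to S_{i+1}$ and $y:S_{i+1}\to S_i$. Let $\mathbf E$ be the constant diagram with $\iota=1$ and the given $y$. Points of $\mathcal F_y$ are subdiagrams $\mathbf F$ of $\mathbf E$, and tangent vectors at $\mathbf F$ are morphisms $\mathbf F\to\mathbf E/\mathbf F$. Choose a non-zero morphism whose image $S$ has the least possible total dimension. Then every non-zero endomorphism of $S$ is onto, so $\mathrm{End}(S)=\C$.

The diagram $S$ has finite support, so it is a module over a preprojective algebra of type $A$. Let $d$ be its dimension vector and $(\ ,\ )$ the Cartan form. By \cite[Lemma 1]{CB},
$$\dim\mathrm{Ext}^1(S,S)=2\dim\mathrm{End}(S)-(d,d)=2-(d,d).$$
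The Cartan form is even and positive definite. Hence $(d,d)=2$ and $\mathrm{Ext}^1(S,S)=0$. In particular $d$ is a root, so its entries are $0$ or $1$.

Let $\mathbf F'$ be the kernel of $\mathbf F\to S$, and let $\mathbf F''$ be the preimage in $\mathbf E$ of $S\subset\mathbf E/\mathbf F$. Then $\mathbf F''/\mathbf F'\simeq S\otimes\C^2$. The subdiagrams $S\otimes\ell$, for $\ell\in\PP^1$, give a curve in $\mathcal F_y$ through $F$. The degree of $(\det F_i)^{-1}$ on it is $\dim S_i$.
\end{proof}

\begin{prop}\label{p:curves}
Through a general point of $Y$ there is a rational curve of area at most $2\pi(\lambda_b-\lambda_a)$.
\end{prop}
\begin{proof}
It suffices to find a curve through a general point of $Y_0$ that changes only $F_a,\dots,F_{b-1}$ and has degree at most one on each $\mathcal L_i$. Passing to $E=F_b/F_{a-1}$, we may assume that $a=1$ and $b=r$.

We first show that if $(F,y)\in Y_0$, then $y$ is not a Richardson element. Suppose that it is, and put $n_i=p_i+q_i$. The Richardson elements lowering $F$ form one $Q$-orbit. So there is a basis $u_{ij}$, $j\leq n_i$, adapted to $F$, in which $y$ sends $u_{ij}$ to the nearest $u_{i'j}$ with $i'<i$, or to zero if there is none. The group
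$$Z=\{\kappa\in GL(E):\ \kappa y\kappa^{-1}\in\C^\times y\}$$
is connected. It acts on the finite set $\mathcal F_y$, so it preserves $F$. Its elements that are diagonal in our basis form a maximal torus. The grading operator is a semisimple element of $Z$. After moving the basis by an element of $Z$, we may therefore assume that all $u_{ij}$ are homogeneous. Since $y$ is odd, their parities form an alternating array. This contradicts our assumption on the columns.

Now $\dim Y_0=\dim GL(E)/Q$. The even elements of $GL(E)$ have finitely many orbits on odd nilpotent endomorphisms, and each has half the dimension of the corresponding $GL(E)$-orbit \cite{KR}. The image of $(F,y)\mapsto y$ thus has a dense orbit. Over a point $y$ of that orbit, every component of the fibre has dimension equal to the right side of (\ref{eq:semismall}). This number is positive, because $y$ is not Richardson. By (\ref{eq:semismall}), these components are irreducible components of the whole of $\mathcal F_y$. A general point of one of them lies on no other component of $\mathcal F_y$. The curve of Lemma \ref{l:brick} through such a point therefore consists of graded flags, and lies in $Y_0$.
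\end{proof}

\subsection{Completion of the proof}
We use the following known consequence of Gromov-Witten theory (see also \cite{BC}).

\begin{thm}\label{thm:gw}
Let $X$ be a smooth projective variety with a K\"ahler form. If a rational curve of area at most $c$ passes through a general point of $X$, then $w(X)\leq c$.
\end{thm}

Indeed, take a curve of least area among the rational curves through a very general point. By Koll\'ar \cite{Ko} and Ruan \cite{Ru}, its class has a non-zero Gromov-Witten invariant with a point insertion. Such an invariant bounds the width by the area of the class \cite[(1.12) and Theorem 1.13]{Lu}. For curves $X$ the statement is a comparison of areas.

\begin{lem}\label{l:compact}
Let $C\subset Y$ be compact. There is a smooth projective compactification $X$ of $Y$ with a K\"ahler form $\omega_X$ that equals $\omega$ near $C$ and is cohomologous to $\omega$ on $Y$.
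\end{lem}
\begin{proof}
Forgetting the flag maps $Y$ properly to a vector bundle over the affine variety $K_\C/L_\C$. This gives a proper morphism $\varpi:Y\to\C^N$. Line bundles pulled back from $K_\C/L_\C$ are globally generated, and $\mathcal L_i$ is pulled back from a Grassmannian of $V$. By Proposition \ref{p:model}, $\omega$ therefore differs by a form $dd^cf$ from a positive combination of Fubini-Study forms, pulled back by morphisms $Y\to\PP^{N_j}$. Together with $\varpi$, these morphisms embed $Y$ as a closed subvariety of $\prod_j\PP^{N_j}\times\C^N$.

Let $X$ be a projective resolution of its closure in $\prod_j\PP^{N_j}\times\PP^N$ that is an isomorphism over $Y$. The hyperplane bundle of $\PP^N$ and the line bundles of the exceptional divisors are trivial on $Y$. Hence $X$ has a K\"ahler form $\Omega$ with $\omega=\Omega+dd^cf$ on $Y$, for a new function $f$.

Put $\rho=\log(1+|\varpi|^2)$, and choose $R>\max_C\rho$. Let $\chi$ be a cutoff function equal to $1$ on $(-\infty,R+1]$ and to $0$ on $[R+2,\infty)$. Let $\theta$ be smooth and convex, zero on $(-\infty,R]$, and of slope $1$ on $[R+1,\infty)$. Set
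$$\omega_X=\Omega+dd^c(\chi(\rho)f)+T\,dd^c\theta(\rho).$$
The last term is semipositive and extends smoothly to $X$. So $\omega_X$ is positive outside the compact set $R+1\leq\rho\leq R+2$. On that set, the first two terms restrict on $\ker d\varpi$ to $\chi\omega+(1-\chi)\Omega$, which is positive. The null space of the last term there is exactly $\ker d\varpi$. Thus $\omega_X$ is K\"ahler for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{l:reduce} and Proposition \ref{p:model}, it suffices to bound the capacity of a closed ball symplectically embedded in $(Y,\omega)$. Apply Lemma \ref{l:compact} to its image. The ball then lies in $(X,\omega_X)$. The curves of Proposition \ref{p:curves} pass through a general point of $X$, and have the same area for $\omega_X$ as for $\omega$. By Theorem \ref{thm:gw}, the capacity is at most $2\pi(\lambda_b-\lambda_a)$.
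\end{proof}

\end{document}
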